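\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Effective contraction theorem]{Effective contraction theorem for log canonical pairs---the optimal coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14E30.}

\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem-a}{Lemma}[subsection]
\newtheorem{prop-a}[lem-a]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{say-a}[lem-a]{}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{abstract}
Let $L$ be a nef Cartier divisor on a projective log canonical pair $(X,\Delta)$ of dimension $n$ such that $aL-(K_X+\Delta)$ is nef and log big. We prove that for $m\geq na+o(a)$ the system $|mL|$ is free and defines the contraction associated with $L$. We also prove that the coefficient $n$ is optimal for every $n\geq 2$.
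\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens the conclusion of Fujino's effective base point free theorem \cite[Theorem 1.1]{F1}, and finds the optimal dependence on $a$ for the stronger statement. Under Fujino's hypotheses there is a morphism $g:X\to S$ with connected fibers onto a normal variety such that $L\sim g^*L_S$ for an ample Cartier divisor $L_S$. We say that $|mL|$ \emph{defines} $g$ if $mL_S$ is very ample. In that case $|mL|$ is free and $\Phi_{|mL|}=g$.

\begin{thm}[Effective contraction theorem]\label{main}
For every $n$ and $\varepsilon>0$ there is a constant $c(n,\varepsilon)$ with the following property. Let $(X,\Delta)$ be a projective log canonical pair of dimension $n$ and $L$ a nef Cartier divisor such that $aL-(K_X+\Delta)$ is nef and log big for some $a\geq0$. Put $\nu=\dim S\leq n$. Then $|mL|$ is base point free and defines $g$ for every integer
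$$m\geq(\nu+\varepsilon)a+c(n,\varepsilon).$$
\end{thm}

\begin{thm}[Optimality]\label{sharp}
For every $n\geq2$ and $a>1$ there are a projective log canonical pair $(X,\Delta)$ of dimension $n$ and an ample Cartier divisor $L$ such that $aL-(K_X+\Delta)$ is ample, while $mL$ is not very ample for any $m\leq n(\lceil a\rceil-1)$.
\end{thm}

Let $m(n,a)$ be the least integer such that, for all $(X,\Delta)$ and $L$ as in Theorem \ref{main}, $|mL|$ defines $g$ for every $m\geq m(n,a)$. The two theorems give
$$\lim_{a\to\infty}\frac{m(n,a)}{a}=n\qquad(n\geq2).$$
We also have explicit bounds.

\begin{thm}\label{explicit}
In Theorem \ref{main}, put $k=\lfloor a\rfloor+1+\binom{\nu+1}{2}$.
\begin{enumerate}
\item $|mL|$ is free for all $m\geq k$ and defines $g$ for all $m\geq(\nu+1)k$.
\item If $\nu\geq2$ and $S$ is Cohen--Macaulay, then $|mL|$ defines $g$ for all $m\geq\nu k$. The Cohen--Macaulay condition holds if $(X,\Delta)$ is dlt or $\nu=2$.
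\end{enumerate}
\end{thm}

\begin{rem}
We do not know whether $\varepsilon=0$ is allowed in Theorem \ref{main} when $S$ is not Cohen--Macaulay. The pairs in Theorem \ref{sharp} are not klt, and we make no claim of optimality within the klt class.
\end{rem}

Fujino's theorem extends Koll\'ar's theorem \cite{K1} from klt to log canonical pairs. It gives freeness for $m=2^{n+1}(n+1)!(\lceil a\rceil+n)$. The method of Angehrn--Siu \cite{AS}, adapted to singular pairs in \cite{K2,F2,Liu}, gives freeness for $m\geq a+O(n^2)$. For smooth varieties, Han \cite{Han} recently made the second term linear in $n$, and \cite{OAI} proves Fujita's freeness conjecture. Passing from any of these results to very ampleness by Castelnuovo--Mumford regularity gives the coefficient $n+1$. Theorem \ref{explicit} (1) is this standard consequence, and it is the best general bound that we know of in the literature.

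For smooth $X$ and ample $L$, Demailly's theorem on $2K_X+mL$ \cite{D} gives the coefficient $2$ in every dimension. Theorem \ref{sharp} shows that log canonical pairs behave differently. For pluricanonical systems on stable log surfaces, see \cite{LR}.

To pass from $n+1$ to $n$ we use kernel bundles, as in \cite{EL}. The main new point is Proposition \ref{key}: if $k$ is slightly larger than $a$, then the kernel bundle of $kL_S$ is almost nef on a general curve. Stability of kernel bundles for sufficiently positive line bundles on smooth surfaces was proved in \cite{ELM}, also by working on a product. Theorem \ref{explicit} (2) is modeled on the curve embedding theorem of \cite{CFHR}. The examples use Koll\'ar's method of making a normal crossing divisor contractible \cite{K3}.

The paper is organized as follows. In Subsection \ref{base} we move the problem to $S$. Subsection \ref{kernel} treats the kernel bundle, and Subsection \ref{proofs} proves Theorems \ref{main} and \ref{explicit}. Section \ref{examples} proves Theorem \ref{sharp}. Section \ref{app} is an appendix stating the results we quote.

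\begin{notation}
The ground field is $\CC$ and boundaries are effective $\QQ$-divisors. A nef divisor is \emph{log big} if it is big on $X$ and on every lc center. We write $\JJ$ for multiplier ideals and $\mathcal E\langle D\rangle$ for $\QQ$-twisted bundles. We use freely the following results from \cite{Laz}: Nadel vanishing, generic restriction of multiplier ideals, Castelnuovo--Mumford regularity, the Khovanskii--Teissier inequalities, Siu's bigness criterion, and the theory of nef bundles on curves.
\end{notation}

\section{Effective contraction theorem}

\subsection{Linear systems on the base}\label{base}

\begin{say-a}
The morphism $g$ and the divisor $L_S$ exist by Theorem \ref{A1}. Put $b=\lfloor a\rfloor+1$ and fix rational numbers $a<a_0<a_1<b$. The divisor $N=a_0L-(K_X+\Delta)$ is nef, and $tN-(K_X+\Delta)$ is nef and log big for $t\gg0$. So $N$ is semi-ample by Theorem \ref{A1}. Adding a general effective $\QQ$-divisor in its class to $\Delta$, we get an lc pair with log canonical class $a_0g^*L_S$. Hence $[S,a_0L_S]$ is a quasi-log canonical pair with a $\QQ$-structure.

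There is nothing to prove if $S$ is a point. For the rest of this section we write $L$ for $L_S$ and $n$ for $\dim S\geq1$. We put
$$R_m=H^0(S,mL),\qquad e=\binom{n+1}{2}.$$
\end{say-a}

\begin{lem-a}\label{basic}
\begin{enumerate}
\item $H^i(S,mL)=0$ for $i>0$ and $m\geq b$.
\item There is an effective $\QQ$-divisor $\Theta$ with $\lfloor\Theta\rfloor=0$ and $K_S+\Theta\sim_\QQ a_1L$.
\item If $r\geq1$ and $m\geq b+re$, then $|mL|$ is free and the restriction of $R_m$ to any curve has dimension at least $r$.
\end{enumerate}
\end{lem-a}

\begin{proof}
Part (1) is contained in Theorem \ref{A2}. Let $W$ be a stratum of positive dimension, and take $W^\nu$, $W_-$, $\sigma$, $B$, $N$ as in that theorem. Write $\sigma^*L\sim_\QQ A+E$, where $A$ is ample and $E\geq0$ contains no non-exceptional component of $B$.

For (2), take $W=S$ and let $B'$ be the non-exceptional part of $B^{=1}$. For $0<\eta\ll\delta\ll1$ the divisor
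$$N+(a_1-a_0-\delta)\sigma^*L+\delta A+\eta B'$$
is ample. Let $\Xi$ be a general effective $\QQ$-divisor in its class. Then $\Theta=\sigma_*(B-\eta B'+\delta E+\Xi)$ has the required properties.

For any $W$, the same construction with $\eta=0$ gives $\Theta_W\geq0$ on $W^\nu$ with $K_{W^\nu}+\Theta_W\sim_\QQ a_1L$. The boundary $\{B\}+\delta E+\Xi$ is klt, so $\JJ(\Theta_W)=\sigma_*\OO(-\lfloor B\rfloor)$. Its push-forward to $W$ is the ideal of $W_-$. By Theorem \ref{A2}, sections of $\JJ(\Theta_W)\otimes\OO(mL)$ therefore lift to $R_m$ for $m\geq b$.

For (3), let $W$ be a minimal stratum containing the given curve. We apply Theorem \ref{A3} $r$ times. This gives points $x_1,\dots,x_r$ of the curve and divisors $D_i\equiv(e+\delta)L$ such that $x_i$ is an isolated zero of
$$\JJ_i=\JJ(\Theta_W+D_1+\dots+D_i)$$
and is not a zero of $\JJ_{i-1}$. The process can be continued at each step because an ideal with an isolated zero on the curve does not vanish along the curve. For small $\delta$, Nadel vanishing gives a section of $\JJ_{i-1}\otimes\OO(mL)$ which is nonzero at $x_i$. This section vanishes at $x_1,\dots,x_{i-1}$. So we obtain $r$ sections which are independent on the curve.

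The same argument with one prescribed point proves freeness. If that point is itself a stratum, Theorem \ref{A2} (1) suffices.
\end{proof}

Let $S^\circ$ be the open set where $S$ is smooth and $(S,\Theta)$ is klt. Its complement has codimension at least two.

\begin{lem-a}\label{jets}
Fix $r$, and let $a$ be large in terms of $n$ and $r$. Let $m\geq2b$. Then every subspace of $R_m$ of codimension at most $r$ has finite base locus, and $R_m$ generates $r$-jets simultaneously at any $r$ points of $S^\circ$.
\end{lem-a}

\begin{proof}
The first assertion follows from Lemma \ref{basic} (3). Put $j=2r(n+r)$. For large $a$, the restriction of $R_{2b}$ to any curve has dimension greater than $\binom{j+n}{n}$. So, for $x\in S^\circ$, some section of $2bL$ vanishes to order at least $j$ at $x$ and is nonzero on the curve. Thus the Seshadri constant of $2bL$ at $x$ is at least $j$.

By averaging, $bL-(n+r)\sum E_i$ is nef on the blow-up of any $r$ points $x_i\in S^\circ$. Now apply Nadel vanishing to $\JJ(\Theta;\prod\mathfrak m_{x_i}^{n+r})\subset\prod\mathfrak m_{x_i}^{r+1}$.
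\end{proof}

\begin{lem-a}\label{two}
Assume that $|kL|$ and $|(m-k)L|$ are free. A subscheme $\xi$ of length two which is not separated by $R_m$ is not separated by $R_k$. If moreover $R_kR_l=R_{k+l}$ for all $l\geq m$, then $mL$ is very ample.
\end{lem-a}

\begin{proof}
The first assertion holds because $R_kR_{m-k}\subset R_m$. For such a $\xi$, the spaces $R_k|_\xi$ and $R_m|_\xi$ are one-dimensional. Under the second assumption the same is true of $R_{m+jk}|_\xi$ for all $j$. This contradicts ampleness.
\end{proof}

\subsection{Positivity of the kernel bundle}\label{kernel}

Assume $n\geq2$ and fix a rational number $0<\theta<1$. In this subsection, \emph{bounded} means bounded in terms of $n$ and $\theta$, and $a$ is assumed large in terms of $n$ and $\theta$. Put
$$k=\lceil(1+\theta)b\rceil,\quad H=kL,\quad h=H^n,\quad V_p=H^0(S,pH).$$
Then $|H|$ is free, and
\begin{equation}\label{room}
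(1-\theta/2)H-(K_S+\Theta)\ \text{is ample.}
\end{equation}
Let $M$ be the kernel of $V_1\otimes\OO_S\to\OO_S(H)$. Degrees and slopes are taken with respect to $H$. A \emph{general curve} is a general complete intersection of sufficiently high multiples of $H$.

\begin{prop-a}\label{key}
The restriction of $M\langle\theta H\rangle$ to a general curve is nef.
\end{prop-a}

The fiber of $M$ at $y$ is the space of sections vanishing at $y$. We will approximate this space using two families of multiplier ideals which vary slowly with $y$. The zeros of the first family have bounded degree. The second family serves to remove most of the zeros other than $y$. Put
$$p_0=n+1,\qquad\kappa=\lceil5n/\theta\rceil.$$

\begin{say-a}[Dimension counts]\label{counts}
Let $D$ be a Weil divisor with $\deg D\leq lh$ for an integer $l\geq0$. Cutting by general members of $|H|$ gives $h^0(D)\leq h\binom{l+n}{n}$.

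Let $\pi:S\to\PP^n$ be the finite morphism given by a general subsystem of $|H|$. The sheaf $\pi_*\OO(p_0H)$ is $0$-regular, so it contains $\OO^{\oplus h}$. Hence $\dim V_p\geq h\binom{p-1}{n}$ for $p\geq p_0$. Regularity also shows that $p_0H$ is normally generated. By Lemma \ref{basic} (1), the ideal sheaf of $S\subset\PP(V_{p_0})$ is then $(n+2)$-regular. So it is generated by forms of degree $n+2$.

The ramification divisor $\mathrm{Ram}\sim K_S+(n+1)H$ of $\pi$ has degree at most $(n+2)h$. The coordinate vector fields $\partial_i$ of $\mathbb A^n\subset\PP^n$ lift to $S$ with poles bounded by $\mathrm{Ram}$. View $s\in V_p$ as a rational function with poles bounded by $pH_\infty$, where $H_\infty$ is the divisor at infinity. For $|\alpha|<j$, the poles of $\partial^\alpha s$ are bounded by
$$D_{p,j}=(p+j)H_\infty+2j\,\mathrm{Ram},\qquad\deg D_{p,j}\leq(p+(2n+5)j)h.$$
\end{say-a}

\begin{say-a}[The first family]\label{first}
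Take $j=\kappa p_0$. The operators $\partial^\alpha$ with $|\alpha|<j$ map $V_{p_0}\otimes\OO_S$ to a direct sum of boundedly many copies of $\OO(D_{p_0,j})$. Let $\mathcal W_0$ be the kernel. The image has rank at most $c_1$ and degree at most $c_1h$, with $c_1$ bounded.

Let $\mathcal W\subset\mathcal W_0$ be the part of the Harder--Narasimhan filtration with slopes $\geq-h$, and put $\mathcal Q=(V_{p_0}\otimes\OO_S)/\mathcal W$. Then
$$0\leq\deg\mathcal Q\leq c_1h-h\rk(\mathcal W_0/\mathcal W).$$
So $r=\rk\mathcal Q\leq2c_1$ and $\deg\mathcal Q\leq c_1h$. On a general curve $C$, the sheaf $\mathcal W$ is a subbundle, and $\mathcal W\langle H\rangle|_C$ is nef by the restriction theorem for semistable sheaves \cite{Fl}.

Evaluating $\mathcal W$ on the second factor defines an ideal $\mathfrak b$ on $S\times S$. For general $y$, its fiber $\mathfrak b_y$ has order at least $\kappa p_0$ at $y$. For every $y\in C$, the zero scheme of $\mathfrak b_y$ is finite by Lemma \ref{jets}. This scheme is $S\cap\PP(\mathcal Q_y)$, so by B\'ezout's theorem its length is at most $c_2=(n+2)^{r-1}$.

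Let $\Gamma$ be a component of the zero set of $\mathfrak b$ which dominates the first factor. There are at most $c_2$ of these, each of dimension $n$. Let $H_1,H_2$ be the pull-backs of $H$ from the two factors, and put $d_i=H_1^{n-i}H_2^i\cdot\Gamma$.

The tautological class $\xi$ on $\PP(\mathcal Q|_C)$ is nef. The curve $\Gamma|_C$ lies in a one-dimensional intersection of $r-1$ members of $|(n+2)\xi|$. Hence $d_1\leq c_2\deg\mathcal Q\leq c_1c_2h$. Since $d_0\geq h$, the Khovanskii--Teissier inequalities give $d_{n-1}\leq c_3h$ with $c_3$ bounded. We draw two consequences.

\begin{itemize}
\item[(a)] If $\Gamma$ dominates the second factor, then $d_n\geq h$. By Siu's criterion, $\lambda H_2-H_1$ is big on $\Gamma$, where $\lambda=nc_3+1$.
\item[(b)] If the second projection of $\Gamma$ is a divisor, its degree is at most $c_3h/k$. Indeed, a general fiber of this projection has $H_1$-degree at least $k$.
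\end{itemize}
Let $\Sigma$ be the union of the divisors in (b), so that $\deg\Sigma\leq c_2c_3h/k$. Let $\Sigma'$ be the union of the second projections of codimension at least two.
\end{say-a}

\begin{say-a}[The second family]\label{second}
For $p\geq p_0$, let $\Lambda\subset V_{p_0}\otimes V_p$ consist of the sections on $S\times S$ which have order at least $\kappa p$ along the diagonal. Let $\mathfrak d$ be its base ideal. The conditions on $\sum f_i\otimes s_i$ are
$$\sum f_i\,\partial^\alpha s_i=0\ \text{ in }H^0(p_0H+D_{p,\kappa p})\qquad(|\alpha|<\kappa p).$$
By \ref{counts}, $\codim\Lambda$ is at most a bounded multiple of $p^{2n}h$.

Let $\Lambda^y\subset V_{p_0}$ and $\Lambda_z\subset V_p$ be the restrictions of $\Lambda$ to general fibers $S\times\{y\}$ and $\{z\}\times S$. A fixed subspace $U\subset V_{p_0}$ is complementary to $\Lambda^y$ for general $y$, and then $(U\otimes V_p)\cap\Lambda=0$. Arguing in the same way for $\Lambda_z$, we find a bounded $c_4$, independent of $p$, with
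\begin{equation}\label{codim}
\codim\Lambda^y\leq c_4p^n,\qquad\codim\Lambda_z\leq c_4p^{2n}.
\end{equation}

We now put $I=\lceil n!c_4\rceil$ and fix the bounded integer $p=\lceil p_0\lambda^I\rceil$. By Lemma \ref{jets}, $\mathfrak d_z$ has finitely many zeros for general $z$.

Consider the $n$-dimensional subvarieties of $S\times S$ which dominate both factors and along which $\mathfrak d$ has order at least $p$. There are at most $I$ of them. Otherwise $\Lambda^y$ would vanish to order $p$ at $I+1$ points of $S^\circ$. Lemma \ref{jets} would then give $\codim\Lambda^y\geq(I+1)p^n/n!$, contradicting \eqref{codim}.
\end{say-a}

\begin{say-a}[Choice of the moving point]\label{choice}
Let $\Omega$ be an algebraic closure of $\CC(S)$ and $z\in S(\Omega)$ the tautological point. Call a point of $S(\Omega)$ \emph{dominant} if it lies over the generic point of $S$.

Start with $y_0=z$. If $\mathfrak b_{y_i}$ has a dominant zero $y'$ with $\lct_{y'}(\mathfrak d_z)<\lct_{y_i}(\mathfrak d_z)$, put $y_{i+1}=y'$. These thresholds are distinct and at most $n/(\kappa p)$. So the closures of the points $(z,y_i)$ are distinct subvarieties of the kind counted in \ref{second}. The process therefore stops after fewer than $I$ steps, at a dominant point $y$. We have
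\begin{equation}\label{worst}
\gamma:=\lct_y(\mathfrak d_z)\leq\frac n{\kappa p},\qquad\lct_{y'}(\mathfrak d_z)\geq\gamma
\end{equation}
for every dominant zero $y'$ of $\mathfrak b_y$.

Choose a smooth projective model $B$ of a finite extension of $\CC(S)$ on which all the $y_i$ and all the zeros of $\mathfrak b_y$ are morphisms to $S$. By \ref{first} (a), the divisor $\lambda^Iy^*H-z^*H$ is nonnegative on curves through a general point of $B$.
\end{say-a}

\begin{proof}[Proof of Proposition \ref{key}]
Take a general curve $C\subset S^\circ\setminus\Sigma'$. If the assertion fails, there are a finite cover $y:T\to C$ by a smooth curve and a quotient line bundle
$$\psi:y^*M\to\mathcal L,\qquad\deg\mathcal L<-\theta\deg y^*H.$$
After a further cover, $y$ factors through $B$, and the image of $T$ contains a general point of $B$. We pull $\mathfrak b$ back to $T\times S$ by $y$, and $\mathfrak d$ by $z$. Then \eqref{worst} holds on the fiber over a general $t\in T$. We call a zero of $\mathfrak b_t$ dominant if it comes from a dominant zero of $\mathfrak b_y$.

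\emph{Step 1.} Say that a formal product of ideals on $T\times S$ has \emph{cost at most} $\tau$ if $\tau(y^*H+H)-F$ is nef. Here $F$ is the divisor of the product on a log resolution, and $y^*H$ and $H$ are pulled back from $T$ and $S$.

By \ref{first}, $\mathfrak a_1=\mathfrak b^{n/(\kappa p_0)}$ has cost at most $n/\kappa\leq\theta/5$. So does $\mathfrak d^\gamma$, since $p_0\deg z^*H\leq p\deg y^*H$.

Let $\mathcal I$ be the ideal of the graph of $y$. Put $\mathfrak a_2=\mathfrak d^{\gamma-\eta}\mathcal I^{\eta'}$, where $\eta>0$ is small and $\eta'$ is chosen so that a general fiber is lc but not klt at $y(t)$. Since $y(t)$ is an isolated zero of $\mathfrak d_t$, $\eta'$ tends to $0$ with $\eta$. So we may assume that $\mathfrak a_2$ has cost at most $\theta/4$.

Let $\JJ_1$, $\JJ_2$, $\JJ_{12}$ be the multiplier ideals of $\mathfrak a_1$, $\mathfrak a_2$, $\mathfrak a_1\mathfrak a_2$ on $(T\times S,T\times\Theta)$. All are contained in $\mathcal I$. Let $\pr$ be the projection to $T$. By \eqref{room} and Nadel vanishing,
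$$H^1\bigl(T,\pr_*(\JJ_i(H))\otimes\omega_T\otimes\mathcal L^{-1}\bigr)=0\qquad(i=1,2).$$
By Serre duality, $\psi$ vanishes on both subsheaves $\pr_*(\JJ_i(H))$ of $y^*M$.

\emph{Step 2.} Fix a general $t$. On this fiber, $\JJ_2$ is the maximal ideal near $y(t)$, and it is trivial at the other dominant zeros of $\mathfrak b_t$. Let $\mathcal K_t$ be the ideal which is trivial at all dominant zeros and agrees with $\JJ_{1,t}$ elsewhere.

Let $s\in H^0(\mathcal K_t(H))$ vanish at $y(t)$. The sheaf $\JJ_{2,t}/\JJ_{12,t}$ is supported on the zeros of $\mathfrak b_t$, and $H^1(\JJ_{12,t}(H))=0$ by \eqref{room}. So there is $s_2\in H^0(\JJ_{2,t}(H))$ which, modulo $\JJ_{12,t}$, equals $s$ at the dominant zeros and $0$ at the other zeros. Away from these zeros we have $\JJ_{1,t}=\JJ(\Theta)\supset\JJ_{2,t}$. Therefore $s-s_2\in H^0(\JJ_{1,t}(H))$, and $\psi(s)=0$ by Step 1.

Let $\mathcal N\subset V_1\otimes\OO_T$ be the subbundle with general fiber $H^0(\mathcal K_t(H))$. We have shown that $\psi$ vanishes on $\mathcal N\cap y^*M$.

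\emph{Step 3.} We claim that the evaluation map $\mathcal N\to y^*\OO(H)$ is nonzero, and that its zero divisor $Z$ satisfies $Z\leq c_2y^*\Sigma$.

Fix any $t_0\in T$ and work over the completed local ring at $t_0$. The point $y(t_0)$ is isolated in the closed fiber of the zero scheme of $\JJ_1$. So it lies in a connected component of that scheme which is finite over the base.

Let $u$ be a local equation of $\Sigma$ at $y(t_0)$, and trivialize $H$ there. Since $R^1\pr_*(\JJ_1(H))=0$, there is a section $s$ of $V_1\otimes\OO_T$ which restricts to $u^{c_2}$ on this component and to $0$ on the others.

A non-dominant zero of $\mathfrak b$ which specializes to $y(t_0)$ lies on $\Sigma\cap S^\circ$. At such a zero on the generic fiber, $u^{c_2}\in\mathfrak b\subset\JJ_1$ by the length bound in \ref{first}. Thus $s$ is a section of $\mathcal N$. Its evaluation is $y^*u^{c_2}$, which proves the claim.

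\emph{Step 4.} The bundle $\mathcal G=(V_1\otimes\OO_T)/\mathcal N$ is globally generated, and
$$\mathcal G(-Z)\subset y^*M/(\mathcal N\cap y^*M)\subset\mathcal G.$$
So $\psi$ induces a nonzero map $\mathcal G(-Z)\to\mathcal L$. Hence
$$\deg\mathcal L\geq-\deg Z\geq-\frac{c_2^2c_3}{k}\deg y^*H.$$
For large $a$, this contradicts the choice of $\mathcal L$.
\end{proof}

\subsection{Proof of the main theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $k=b+e$ and $H=kL$. Freeness is Lemma \ref{basic} (3). For $l\geq(n+1)k$, the sheaf $\OO(lL)$ is $0$-regular with respect to $H$, so $R_kR_l=R_{k+l}$. Lemma \ref{two} now gives (1).

For (2), let $m\geq nk$ and suppose that $R_m$ does not separate a subscheme $\xi$ of length two. Let $\pi:S\to\PP^n$ be a finite morphism given by a subsystem of $|H|$. It is flat of degree $h=H^n$. By Lemma \ref{two}, $\xi$ lies in the fiber over a point $P$. Put $\mathcal A=\pi_*\OO_S$ and $\mathcal E=\pi_*\OO(mL)$. There is a nonzero functional $\phi$ on $\mathcal E|_P$ which factors through $\OO_\xi(mL)$ and kills $H^0(\mathcal E)$.

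The Koszul resolution of $P$ gives a map $\mathcal F|_P\to H^n(\mathcal F(-n))$, functorial in the vector bundle $\mathcal F$. It is an isomorphism for $\OO(-1)$. For $\mathcal E$, its kernel is the image of $H^0(\mathcal E)$, because $H^i(\mathcal E(-i))=0$ for $0<i<n$. By Serre duality, $\phi$ is therefore the value at $P$ of a map $\psi:\mathcal E\to\OO(-1)$.

Define $\beta:\mathcal E\to\mathcal A^\vee(-1)$ by $\beta(s)(f)=\psi(fs)$. It is nonzero and $\mathcal A$-linear, hence injective because $S$ is integral. It has rank at most two at $P$, so $\det\beta$ vanishes there to order at least $h-2$. On the other hand, $\mathcal A^\vee(-1)=\pi_*\omega_S(nH)$. So $\det\beta$ has degree
$$(K_S+nH-mL)\cdot H^{n-1}\leq bL\cdot H^{n-1}\leq h-e\leq h-3.$$
This is a contradiction.

Finally, normal surfaces are Cohen--Macaulay. If $(X,\Delta)$ is dlt, then $X$ has rational singularities and $Rg_*\OO_X=\OO_S$ by Theorem \ref{A1}. So $S$ has rational singularities by \cite{Kov}.
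\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ is a curve, then $\deg K_S<b\deg L$, and $mL$ is very ample for $m\geq b+2$. So assume $n=\dim S\geq2$. By Theorem \ref{explicit} (1), we may take $a$ large in terms of $n$ and $\varepsilon$.

With $\theta$, $k$, $M$ as in Subsection \ref{kernel}, put
$$l_0=b+(n-1+n\theta)k.$$
Let $l\geq l_0$ and $l'=l-(n-1)k$. Twist the exact sequences
$$0\to\textstyle\bigwedge^{i+1}M\to\bigwedge^{i+1}V_1\otimes\OO_S\to\bigwedge^iM\otimes\OO(H)\to0\qquad(1\leq i<n)$$
by $(l-ik)L$. Lemma \ref{basic} (1) then gives an injection
$$H^1(M(lL))\hookrightarrow H^n\bigl(\textstyle\bigwedge^nM\otimes\OO(l'L)\bigr).$$
The last group is dual to $\operatorname{Hom}(\bigwedge^nM\otimes\OO(l'L),\omega_S)$.

By Proposition \ref{key}, every quotient line bundle of $\bigwedge^nM\otimes\OO(l'L)$ on a general curve $C$ has degree at least
$$(l'-n\theta k)L\cdot C\geq bL\cdot C>K_S\cdot C.$$
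So this Hom group vanishes. Hence $R_kR_l=R_{k+l}$ for all $l\geq l_0$.

For large $a$ we have $l_0-k\geq b+e$. By Lemma \ref{two}, $mL$ is very ample for all $m\geq l_0$. It remains to choose $\theta$ so small that $1+(n-1+n\theta)(1+\theta)<n+\varepsilon$.
\end{proof}

\section{Optimality of the coefficient}\label{examples}

We prove Theorem \ref{sharp}. Put $d=n-1$ and $q=\lceil a\rceil\geq2$. The variety $X$ will contain a divisor obtained by folding $\PP^d$ along a flag of Fermat varieties of degree $q$.

\begin{say}[The ring]\label{ring}
Let $Z=\PP^d$ have coordinates $y_0,\dots,y_d$. For $1\leq i\leq d$, let $\gamma_i$ multiply $y_i$ by a fixed primitive $q$-th root of unity $\zeta$. Put
$$f_i=y_0^q+y_i^q+\dots+y_d^q,\qquad\Sigma_i=\{f_1=y_1=\dots=y_{i-1}=0\}.$$
Let $\mathcal R$ be the graded ring of polynomials whose restriction to $\Sigma_i$ is $\gamma_i$-invariant for each $i$. Successive division by $f_1,\dots,f_d$ gives
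$$\mathcal R=\CC[y_0]\oplus\bigoplus_{i=1}^df_i\,\CC[y_0,y_i,\dots,y_d].$$
For $k\geq q$, the elements $y_0^k$ and $f_iy_i^{k-q}$ of $\mathcal R_k$ have no common zero.

Set $y_0=1$ and $\mathfrak a=(f_1,\dots,f_d)$. The image of $\mathcal R$ lies in $\CC+\mathfrak a$. The products $f^\beta y^\alpha$ with $0\leq\alpha_i<q$ form a basis of $\CC[y_1,\dots,y_d]$ compatible with the degree filtration. Let $\phi$ be the coefficient of the basis element
$$F=f_1(y_1\cdots y_d)^{q-1}\in\mathcal R_{k_0},\qquad k_0=n(q-1)+1.$$
Then $\phi$ kills $\CC+\mathfrak a^2$. So it is a derivation of $\CC+\mathfrak a$ at the maximal ideal $\mathfrak a$, and it extends to the local ring. It kills $\mathcal R_m$ for $m<k_0$, and $\phi(F)=1$.
\end{say}

\begin{say}[A normal crossing model]\label{model}
Let $\gamma_1$ also multiply the coordinate $t$ of $\PP^1$ by $\zeta$, and start with
$$Y=(Z\times\PP^1)/\langle\gamma_1\rangle.$$
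Let $\Delta$ be the reduced image of $\{f_1y_1\cdots y_d=0\}\cup\{t=0,\infty\}$. The group $G=\langle\gamma_2,\dots,\gamma_d\rangle$ acts on $(Y,\Delta)$. We identify $Z$ with the image of $Z\times\{1\}$, and let $E_1$ be the image of $\Sigma_1\times\PP^1$.

The two points over $(0:1:0:\dots:0)$ with $t=0,\infty$ lie outside $Z\cup E_1$ and play no role. Away from them, $\OO_Z(1)$ descends to a $G$-linearized line bundle $L_0$, and there is an equivariant isomorphism
\begin{equation}\label{can}
\OO(K_Y+\Delta)\simeq L_0^{q-1}.
\end{equation}

We now make some equivariant crepant modifications, keeping the same notation.

First, resolve the transversal toric surface singularities along $\{y_1=0\}\times\{0,\infty\}$. Then blow up further until the chain of boundary divisors over $\{y_1=t=0\}$ has $d-1$ disjoint intersections $D_i\cap D_i'$, for $2\leq i\leq d$.

Second, blow up each $E_1\cap D_i\cap D_i'\simeq\Sigma_2$. The exceptional divisor $P_i$ is a $\PP^2$-bundle over $\Sigma_2$. The divisors $E_1$, $D_i$, $D_i'$ cut a triangle on each of its fibers. Let $W_i$ be the part of $P_i\cap(D_i\cup D_i')$ over $\Sigma_i$. It is a union of strata of $\Delta$, and it meets $E_1$ in two disjoint copies of $\Sigma_i$.

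Third, blow up the two sides of $W_i$ in turn, so that its preimage is a reduced divisor $E_i$. All exceptional divisors so far belong to $\Delta$.

Finally, blow up $Z\cap\{y_1=0\}$. This exceptional divisor has coefficient $0$ in $\Delta$.

Put $E=E_1+\dots+E_d$. Near $Z\cup E$, the variety $Y$ is smooth, $Z+\Delta$ is simple normal crossing, and \eqref{can} holds. Moreover:
\begin{enumerate}
\item $Z\simeq\PP^d$ has normal bundle $\OO(-1)$, and $E|_Z=E_1|_Z=\Sigma_1$.
\item The map $(y_0:y_2:\dots:y_d)$ gives surjections with connected fibers $E_1\to\PP^{d-1}$ and $E_i\to\Sigma_i$ for $i\geq2$. On $E$, the bundle $L_0$ is the pull-back of $\OO(1)$.
\item $E_2,\dots,E_d$ are pairwise disjoint. Each $E_i\cap E_1$ is a disjoint union of two $G$-invariant closed sets $E_i^\pm$, both mapping onto $\Sigma_i$.
\end{enumerate}
By Castelnuovo's criterion there is a morphism $\tau:Y\to Y'$ to a projective variety which contracts $Z$ to a smooth point. The divisor $E'=\tau(E)$ is Cartier, and $\tau^*E'=E+qZ$.
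\end{say}

\begin{say}[Contracting $E'$]\label{contract}
Let $H$ be the pull-back of a general, sufficiently ample divisor on $Y'/G$. It avoids $\tau(Z)$ and is transversal to the strata along $E'$, and $A=H-E'$ is ample.

Blow up $Y'$, and correspondingly $Y$, along $H\cap E'$. The only new singularities have the form $uv=x_1\cdots x_r$. So the result is normal, and the blow-up is crepant for the strict transform of $\Delta$. In particular the pair remains lc.

The strict transform of $E'$ is an isomorphic Cartier divisor with conormal bundle $A|_{E'}$. We still denote it by $E'$. The strict transform of $H$ is disjoint from $E'$ and linearly equivalent to $A+E'$. So it is semi-ample, and it is positive on every curve not contained in $E'$. It defines an equivariant morphism $Y'\to V$ which contracts $E'$ to a point and is an isomorphism elsewhere.
\end{say}

\begin{say}[Twisting]\label{twist}
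Define an \'etale $G$-torsor on $E'/G$ by gluing trivial torsors on the images of $E_1,\dots,E_d$. We glue by the identity along $E_i^+$ and by $\gamma_i$ along $E_i^-$.

Finite \'etale covers of the closed fiber of a proper scheme over a henselian local ring extend uniquely \cite[Theorem 3.1]{Art}. So, after replacing $V/G$ by an \'etale neighborhood of the image of $E'$, our torsor extends to a torsor $\mathcal T$ on $Y'/G$.

Replace $Y$ by $(Y\times_{Y'/G}\mathcal T)/G$, and do the same with $Y'$ and all equivariant data. This changes nothing \'etale locally. Its effect on $Z\cup E$ is that $E_i$ is now attached to $E_1$ along $E_i^-$ by $\gamma_i^{\pm1}$. Stein factorization gives a new projective birational morphism $\rho:Y\to V$ contracting exactly $Z\cup E$ to a point $o$. We shrink $V$ around $o$ as needed.

By (2), a section of $L_0^k$ on $Z\cup E$ is constant along the fibers of each $E_i$. Its restriction to $\Sigma_1$ is therefore $\gamma_1$-invariant. By (3) and the new gluing, its restriction to $\Sigma_i$ is $\gamma_i$-invariant for $i\geq2$. Conversely, an element of $\mathcal R_k$ gives compatible sections on the components of the normal crossing divisor $Z+E$. Thus
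$$H^0(Z\cup E,L_0^k)=\mathcal R_k.$$

We claim that, if $H$ was chosen sufficiently ample, then
\begin{equation}\label{lift}
\rho_*L_0^k\to\mathcal R_k\ \text{ is surjective for }k\in\{q,q+1,k_0\}.
\end{equation}
The bundle $L_0^k(-Z-E)$ has degree $k+1-q>0$ on $Z$, so its higher direct images under $\tau$ vanish. Its direct image is $\mathcal F_k(-E')$, where $\mathcal F_k=\tau_*(L_0^k((q-1)Z))$.

The twisted scheme $E'$ and the sheaves $\mathcal F_k|_{E'}$ do not depend on $H$. By Fujita's vanishing theorem \cite[1.4.35]{Laz}, we may choose $H$ so that
$$H^1(E',\mathcal F_k\otimes\OO_{E'}(jA))=0\qquad\text{for all }j\geq1.$$
The theorem on formal functions then gives $R^1\rho_*(L_0^k(-Z-E))=0$. This proves \eqref{lift}.
\end{say}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \ref{ring} and \eqref{lift}, both $L_0^q$ and $L_0^{q+1}$ are $\rho$-generated. Let $Y\to X^\circ\to V$ be the associated contraction. Then $L_0$ descends to a Cartier divisor on $X^\circ$ which is ample over $V$. By \eqref{can}, the push-forward of $\Delta$ makes $X^\circ$ an lc pair with log canonical class $(q-1)L_0$.

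This pair is log smooth outside the fiber over $o$. Choose a projective compactification $\overline V$ of $V$ which, together with the closure of the boundary, is log smooth outside $o$. Gluing in $X^\circ$ gives an lc pair $(X,\Delta)$ over $\overline V$. Extend $L_0$ to a Cartier divisor on $X$, and put $L=L_0+P$, where $P$ is the pull-back of a sufficiently ample divisor on $\overline V$. Since $a>q-1$, both $L$ and $aL-(K_X+\Delta)$ are ample.

Suppose that $mL$ is very ample for some $m<k_0$. Let $x\in X$ be the image of a point of $\Sigma_d$. Then $\OO_{X,x}$ is a localization of a ring generated by ratios of sections of $mL$. These sections restrict on $Z$ to elements of $\mathcal R_m$. So the derivation $\phi$ of \ref{ring} kills the pull-back of $\OO_{X,x}$ to $Z$.

By \eqref{lift}, this pull-back contains $F/y_0^{k_0}$, on which $\phi$ takes the value $1$. This contradiction proves the theorem.
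\end{proof}

\section{Appendix:~Quoted results}\label{app}

\begin{thm}[{\cite[Theorem 1.3]{F1}, \cite[Chapters 5 and 6]{F3}}]\label{A1}
Let $(X,\Delta)$ be a projective lc pair and $L$ a nef Cartier divisor such that $aL-(K_X+\Delta)$ is nef and log big for some $a\geq0$. Then $|mL|$ is free for all $m\gg0$, and $H^i(X,mL)=0$ for $i>0$ and $m\geq a$.
\end{thm}

The next statement combines adjunction and vanishing for quasi-log canonical pairs \cite[Theorem 6.3.5]{F3}, normalization \cite[Theorem 1.1]{FL}, and the structure theorem \cite[Theorem 1.7]{F4}. A \emph{stratum} of $[S,\omega]$ is $S$ itself or a qlc center.

\begin{thm}\label{A2}
Let $[S,\omega]$ be an irreducible projective quasi-log canonical pair with a $\QQ$-structure. Let $W$ be a stratum, $W^\nu$ its normalization, and $W_-$ the union of the strata properly contained in $W$.
\begin{enumerate}
\item If $D$ is Cartier and $D-\omega$ is ample, then $H^i(S,D)=H^i(S,\mathcal I_W(D))=0$ for $i>0$.
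\item There is a projective resolution $\sigma:W'\to W^\nu$ with $K_{W'}+B+N\sim_\QQ\sigma^*\omega$. Here $N$ is a nef $\QQ$-divisor, and $B$ is a simple normal crossing $\QQ$-divisor with coefficients at most one whose negative part is exceptional.
\item The ideal of the reduced set $\sigma(B^{=1})\subset W^\nu$ pushes forward to the ideal of $W_-$ in $\OO_W$.
\end{enumerate}
\end{thm}

\begin{thm}[{Angehrn--Siu, Koll\'ar \cite[Theorem 6.4]{K2}}]\label{A3}
Let $(W,\Theta)$ be a normal projective pair which is klt near a closed point $x$. Let $L$ be an ample Cartier divisor and $t>\binom{\dim W+1}{2}$ a rational number. Then there is an effective $\QQ$-Cartier $\QQ$-divisor $D\equiv tL$ such that $x$ is an isolated point of the non-klt locus of $(W,\Theta+D)$.
\end{thm}

In \cite{K2} the pair is assumed klt everywhere, but the proof uses this only near $x$. Compare \cite{F2,Liu}.

\begin{thebibliography}{CFHR}

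\bibitem[AS]{AS} U.~Angehrn and Y.-T.~Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. \textbf{122} (1995).

\bibitem[Ar]{Art} M.~Artin, Algebraic approximation of structures over complete local rings, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[CFHR]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid, Embeddings of curves and surfaces, Nagoya Math. J. \textbf{154} (1999).

\bibitem[D]{D} J.-P.~Demailly, A numerical criterion for very ample line bundles, J. Differential Geom. \textbf{37} (1993).

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension, Invent. Math. \textbf{111} (1993).

\bibitem[ELM]{ELM} L.~Ein, R.~Lazarsfeld and Y.~Mustopa, Stability of syzygy bundles on an algebraic surface, Math. Res. Lett. \textbf{20} (2013).

\bibitem[Fl]{Fl} H.~Flenner, Restrictions of semistable bundles on projective varieties, Comment. Math. Helv. \textbf{59} (1984).

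\bibitem[F1]{F1} O.~Fujino, Effective base point free theorem for log canonical pairs---Koll\'ar type theorem, Tohoku Math. J. \textbf{61} (2009); arXiv:0709.0332.

\bibitem[F2]{F2} O.~Fujino, Effective base point free theorem for log canonical pairs, II. Angehrn--Siu type theorems, Michigan Math. J. \textbf{59} (2010).

\bibitem[F3]{F3} O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35}, 2017.

\bibitem[F4]{F4} O.~Fujino, Fundamental properties of basic slc-trivial fibrations, arXiv:1804.11134.

\bibitem[FL]{FL} O.~Fujino and H.~Liu, On normalization of quasi-log canonical pairs, Proc. Japan Acad. Ser. A \textbf{94} (2018).

\bibitem[H]{Han} J.~Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

\bibitem[K1]{K1} J.~Koll\'ar, Effective base point freeness, Math. Ann. \textbf{296} (1993).

\bibitem[K2]{K2} J.~Koll\'ar, Singularities of pairs, in \emph{Algebraic geometry---Santa Cruz 1995}; arXiv:alg-geom/9601026.

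\bibitem[K3]{K3} J.~Koll\'ar, Links of complex analytic singularities, Surveys in Differential Geometry \textbf{18} (2013).

\bibitem[Ko]{Kov} S.~Kov\'acs, A characterization of rational singularities, Duke Math. J. \textbf{102} (2000).

\bibitem[La]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry} I, II, Springer, 2004.

\bibitem[Li]{Liu} H.~Liu, The Angehrn--Siu type effective freeness for quasi-log canonical pairs, Kyoto J. Math. \textbf{59} (2019).

\bibitem[LR]{LR} W.~Liu and S.~Rollenske, $5I(K_X+\Delta)$ is very ample on stable log surfaces, arXiv:2611.13381.

\bibitem[O]{OAI} OpenAI, Fujita's freeness conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}
\end{document}
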